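\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\su}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Pm}{\mathcal P_\mu(\mu)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{How many cardinals fall}
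\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a singular cardinal and let $\Pm=\mathcal P(\mu)/[\mu]^{<\mu}$.
For $\cf\mu=\om$ we prove that $\comp\col(\om_1,\chi)$ embeds completely into
$\comp\Pm$ if and only if $\Pm$ has an antichain of size $\chi$. This is the
optimal form of a theorem of Kojman and Shelah, in which
$\chi=\mu^{\aleph_0}$. For $\cf\mu>\om$ we prove that $\comp\col(\om,\mu^+)$
embeds completely into $\comp\Pm$, and that forcing with $\Pm$ makes each of
its antichains countable. Shelah obtained these two conclusions from the
assumption $2^{\cf\mu}<\mu$. Removing the assumption settles the remaining
case of a conjecture of Balcar and Simon.

The proofs use club guessing and a generic ultrapower.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Collapse algebras}
We write $\comp P$ for the Boolean completion of a forcing notion $P$, and
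$A\lessdot B$ when $A$ is isomorphic to a complete subalgebra of $B$. For a
regular $\theta$, the poset $\col(\theta,\la)$ consists of the sequences of
length $<\theta$ of ordinals below $\la$, ordered by extension. Its completion
is recognized by the following classical theorem (see \cite[1.15]{BSHB} or
\cite[Theorem 3.1]{KurRP}).

\begin{theorem}\label{charac}
Let $\theta\in\{\om,\om_1\}$ and let $\la=\la^{<\theta}$ be infinite. Suppose
that an atomless complete Boolean algebra $B$ has a $\theta$-closed dense
subset of size at most $\la$ and forces $|\la|\le\theta$. Then
$B\cong\comp\col(\theta,\la)$.
\end{theorem}

For $\theta=\om$ the closure requirement is vacuous. The bound on the density
is essential. When $B$ has larger density, the fact that it collapses $\la$
does not by itself provide a generic filter for $\col(\theta,\la)$.

\subsection{The quotient algebra $\Pm$}
An antichain of $\Pm=\mathcal P(\mu)/[\mu]^{<\mu}$ is given by a subfamily of
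$[\mu]^\mu$ whose members meet pairwise in fewer than $\mu$ points. For
uncountable $\mu$, Balcar and Vop\v enka \cite{BV} showed that the
distributivity number of $\Pm$ is $\om_1$ if $\cf\mu=\om$, and $\om$
otherwise. Call this number $\theta_\mu$. Balcar and Simon \cite{BS95}
conjectured that, for singular $\mu$, the algebra $\Pm$ collapses
$\mu^{\aleph_0}$ to $\om_1$ when $\cf\mu=\om$, and $\mu^+$ to $\om$ when
$\cf\mu>\om$. The first half of the conjecture was proved in a strong form:

\begin{theorem}[Kojman and Shelah \cite{KS}]\label{KS}
If $\mu>\cf\mu=\om$, then $\comp\col(\om_1,\mu^{\aleph_0})\lessdot\comp\Pm$.
\end{theorem}

Shelah then proved the second half under an assumption on cardinal arithmetic,
and related the collapsed cardinals to the sizes of antichains:

\begin{theorem}[Shelah \cite{Sh861}]\label{Sh}
Let $\mu$ be uncountable.
\begin{enumerate}
\item If $\om<\cf\mu$ and $2^{\cf\mu}<\mu$, then
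$\comp\col(\om,\mu^+)\lessdot\comp\Pm$, and forcing with the closed members of
$[\mu]^\mu$ is equivalent to a collapse algebra.
\item Suppose that $\mu$ is regular, or $\cf\mu=\om$, or $2^{\cf\mu}<\mu$. If
$\Pm$ has an antichain of size $\chi$, then it forces $|\chi|\le\theta_\mu$.
\end{enumerate}
\end{theorem}

These are the strongest earlier results known to us; compare the summary in
\cite[Fact 2.6]{KurOrd}.

\subsection{The problem}
Two questions remain. Suppose first that $\cf\mu=\om$. By Baumgartner
\cite[6.1]{Baum}, $\Pm$ may have an antichain of size $\chi>\mu^{\aleph_0}$.
Then $\chi$ is collapsed, but does $\comp\col(\om_1,\chi)$ embed? The
subalgebra used in \cite{KS} has density $\mu^{\aleph_0}$, which is too small.
The density of the whole algebra can be too large for Theorem \ref{charac} to
apply (see Claim \ref{example}).

Second, Theorem \ref{Sh} omits the case
\begin{equation}\label{gap}
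\om<\cf\mu<\mu<2^{\cf\mu}.
\end{equation}
This occurs, for example, at $\mu=\aleph_{\om_1}$ when the continuum is large.
Is the conjecture of Balcar and Simon true under (\ref{gap})? Does the
conclusion of Theorem \ref{Sh}(2) hold there too, as Shelah conjectured in
\cite{Sh861}?

\subsection{The solution}
We answer these questions positively in ZFC. If $\mu>\cf\mu=\om$ and
$\chi\ge2$, then (Theorem \ref{main})
\begin{equation}\label{one}
\comp\col(\om_1,\chi)\lessdot\comp\Pm
\iff \Pm\text{ has an antichain of size }\chi .
\end{equation}
This determines all cardinals which can replace $\mu^{\aleph_0}$ in Theorem
\ref{KS}.

If $\mu>\cf\mu=\ka>\om$, we compute the complete subalgebra which is given by
the poset $Q$ of closed conditions. For some $\la\ge\mu^+$ (Theorem
\ref{closed}),
\begin{equation}\label{two}
\comp\bigl(\mathcal P_\ka(\ka)^+\times\col(\om,\la)\bigr)\cong\comp Q
\lessdot\comp\Pm .
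\end{equation}
So $\comp\col(\om,\mu^+)$ always embeds, and the conjecture of Balcar and
Simon holds in full. From (\ref{two}) we deduce the missing case of Theorem
\ref{Sh}(2). Thus, for every uncountable $\mu$ and every cardinal
$\chi>\theta_\mu$ (Corollary \ref{all}),
\begin{equation}\label{three}
\Pm\text{ collapses }\chi\text{ to }\theta_\mu
\iff \Pm\text{ has an antichain of size }\chi .
\end{equation}
We do not prove the analogue of (\ref{one}) for uncountable cofinality; see
Section \ref{remarks}.

\subsection{History}
Several ingredients are borrowed. Closed conditions, and the use of club
guessing to find few closed sets inside all of them, come from \cite{KS}; our
Lemmas \ref{families} and \ref{Q} are variants of lemmas in that paper.
Pulling one antichain back along a small family of partitions, one of which
cuts any given condition into all of its pieces, is Shelah's method in
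\cite{Sh861}. Generic ultrapowers entered the study of singular cardinals with
Silver \cite{Silver}. The recursion in Lemma \ref{refine} is a disjoint
refinement argument of the kind surveyed in \cite{BSHB}.

\subsection{Description of the proof}
Fix an antichain $\lng X_t:t\in T\rng$. Given a generic filter $G$, a function
$h:\mu\to\mu$ may pick out an index $t$ by the requirement $h^{-1}[X_t]\in G$.
If $h$ maps a condition $p$ onto $\mu$, then $p$ leaves this index completely
open. Such freedom suffices for collapsing $T$. To produce a generic filter
from a sequence of indices we need more: the next index has to be open
\emph{after all earlier ones have been decided}. For $\cf\mu=\om$ we achieve
this by merging countably many functions into one, which maps every term of a
given decreasing $\om$-sequence of conditions onto $\mu$.

For $\cf\mu=\ka>\om$ we first force with $\mathcal P_\ka(\ka)$. What is left
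of $Q$ is a poset of closed sets in the generic ultrapower. We refine a dense
subset of it by countably many antichains. The recursion which does this needs
an inequality between two covering numbers of the ultrapower. We obtain the
inequality without computing either number, from the observation that a
reindexed generic ultrafilter is again generic and gives the same extension.
The value of $2^\ka$ plays no role in this argument.

\subsection{Notation and preliminaries}
Let $P_\mu$ be $[\mu]^\mu$, with $p\le q$ iff $|p\setminus q|<\mu$. Its
completion is $\comp\Pm$. For $p\su\mu$, $\acc p$ is the set of nonzero
$\delta<\mu$ with $\sup(p\cap\delta)=\delta$. Zero is not counted as a limit
ordinal.

We use two standard criteria. An order preserving map which preserves
incompatibility and has dense range, called a \emph{dense embedding}, induces
an isomorphism of completions. Also, $\comp T\lessdot\comp P$ whenever there
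is a $P$-name $\dot K$ for a $V$-generic filter on $T$ such that each $t\in T$
is forced into $\dot K$ by some condition.

From the results above we use Theorem \ref{charac}, the collapse of
$\mu^{\aleph_0}$ given by Theorem \ref{KS}, and Theorem \ref{Sh}(2) for
regular cardinals. We also need the following theorem of Shelah
\cite[Chapter III]{CA}.

\begin{theorem}[Club guessing]\label{cg}
For every infinite regular $\nu$ there is a sequence
$\lng C^\nu_\delta:\delta<\nu^{++},\ \cf\delta=\nu\rng$, with $C^\nu_\delta$ a
club of $\delta$ of order type $\nu$, such that every club of $\nu^{++}$
includes some $C^\nu_\delta$.
\end{theorem}

\section{The proof}

In this section $\mu$ is singular, $\ka=\cf\mu$ and $P=P_\mu$. Fix a strictly
increasing sequence $\bar\mu=\lng\mu_i:i<\ka\rng$ of regular cardinals above
$\ka$ with supremum $\mu$. The intervals $I_i=[\sup_{k<i}\mu_k,\mu_i)$
partition $\mu$, and $|I_i|=\mu_i$. For $a\su\ka$ let
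$I_a=\bigcup_{i\in a}I_i$. A function $f:a\to\mu$, where $a\in[\ka]^\ka$,
\emph{tends to $\mu$} if $\{i\in a:f(i)\le\sigma\}$ is bounded in $\ka$ for
every $\sigma<\mu$.

\begin{fact}\label{thin}
Suppose that $a\su\ka$, that $f:a\to\mu$ has unbounded range, and that
$\beta_k<\mu$ for $k<\ka$. Then there is an increasing sequence
$\lng i_k:k<\ka\rng$ in $a$ with $f(i_k)>\beta_k$ for all $k$. In particular,
$f$ tends to $\mu$ on some unbounded subset of $a$.
\end{fact}

\begin{proof}
As $\cf\mu=\ka$, the function $f$ is unbounded on each tail of $a$, so the
$i_k$ can be chosen recursively. For the last assertion take $\beta_k=\mu_k$.
\end{proof}

This applies to $i\mapsto|p\cap I_i|$ for every $p\in P$, since $\ka<\mu$.

\subsection{Guesses}

\begin{lemma}\label{families}
For each $i<\ka$ there is a family $\cC_i$ of size at most $\mu_i$ such that:
\begin{enumerate}
\item each $c\in\cC_i$ is a closed subset of $I_i$, consists of limit
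ordinals, and has order type $\nu+1$ for some infinite regular $\nu$;
\item if $\nu$ is infinite and regular, and $r\su I_i$ is a set of limit
ordinals which is closed in $\mu_i$ and has size at least $\nu^{+3}$, then $r$
includes a member of $\cC_i$ of order type $\nu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each regular $\nu$ and each $\gamma<\mu_i$ of cofinality $\nu^{++}$, fix
an increasing, continuous and cofinal $f_\gamma:\nu^{++}\to\gamma$. The sets
$f_\gamma[C^\nu_\delta\cup\{\delta\}]$ are closed and have order type $\nu+1$,
and there are at most $\mu_i$ of them altogether. Let $\cC_i$ consist of those
which satisfy (1).

Given $r$ and $\nu$, let $\gamma\in r$ satisfy $\otp(r\cap\gamma)=\nu^{++}$.
Then $r\cap\gamma$ is a club of $\gamma$, so $f_\gamma^{-1}[r]$ is a club of
$\nu^{++}$. It includes some $C^\nu_\delta$, and hence contains $\delta$ as
well.
\end{proof}

For $c\in\cC_i$ with increasing enumeration
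$\lng\gamma_\eta:\eta\le\nu\rng$, let $h_c:[\gamma_0,\gamma_\nu)\to\nu$ take
the value $\eta$ on $[\gamma_\eta,\gamma_{\eta+1})$. Note that
$\dom h_c\su I_i$.

\begin{definition}
A \emph{guess} is a sequence $\bar c=\lng c_i:i\in a\rng$ such that
$a\in[\ka]^\ka$, $c_i\in\cC_i$, and $|c_i|$ tends to $\mu$. It \emph{fits}
$p\in P$ if $c_i\su\acc p$ for all $i\in a$.
\end{definition}

Guesses are always taken in the ground model $V$.

\begin{lemma}\label{fit}
For every $p\in P$ there is a guess which fits $p$. If $\bar c$ fits $p$, and
a partial function $h$ from $\mu$ to $\mu$ extends $h_{c_i}$ for $\ka$ many
$i\in\dom\bar c$, then $h[p]=\mu$.
\end{lemma}

\begin{proof}
The set $\acc p$ is closed in $\mu$ and has size $\mu$. By Fact \ref{thin}
choose an increasing $\lng i_k:k<\ka\rng$ with
$|\acc p\cap I_{i_k}|\ge\mu_k^{+3}$. By Lemma \ref{families} choose
$c_{i_k}\in\cC_{i_k}$ of order type $\mu_k+1$ inside $\acc p$. These sets form
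a guess which fits $p$.

If $c\su\acc p$, then $p$ meets each of the intervals
$[\gamma_\eta,\gamma_{\eta+1})$ of $c$, so $h_c$ maps $p\cap\dom h_c$ onto the
cardinal $|c|$. The second assertion follows, because $|c_i|$ tends to $\mu$.
\end{proof}

Suppose that an antichain $\lng X_t:t\in T\rng$ of $P$ has been fixed, that
$h\in V$ is a partial function from $\mu$ to $\mu$, and that $G\su P$ is
generic. We say that $h$ \emph{reads} $t$ if $t$ is the only index with
$h^{-1}[X_t]\in G$.

\begin{fact}\label{read}
If $h$ maps $Y\su\dom h$ bijectively onto $X_t$, then $Y\in P$ and $Y$ forces
that $h$ reads $t$.
\end{fact}

\begin{proof}
We have $|Y|=\mu$ and $Y\su h^{-1}[X_t]$. For $s\ne t$ we have
$|Y\cap h^{-1}[X_s]|=|X_t\cap X_s|<\mu$.
\end{proof}

\subsection{Countable cofinality}

\begin{theorem}\label{main}
Suppose $\ka=\om$ and $\chi\ge2$. Then
$\comp\col(\om_1,\chi)\lessdot\comp\Pm$ if and only if $\Pm$ has an antichain
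of size $\chi$.
\end{theorem}

\begin{proof}
The sequences of length one form an antichain of size $\chi$ in
$\col(\om_1,\chi)$. This gives the implication from left to right. For the
converse, assume that $P$ has an antichain of size $\chi$, and put
$T=\col(\om_1,\chi)$.

Recall that $P$ is $\om_1$-closed. Indeed, if $p_0\ge p_1\ge\cdots$ and
$y_n\su p_0\cap\dots\cap p_n$ has size $\mu_n$, then $\bigcup_ny_n$ is a lower
bound. By copying the given antichain into smaller and smaller sets, build a
tree of conditions indexed by $\chi^{<\om}$, in which the immediate successors
of each node form an antichain below it. Lower bounds of the branches form an
antichain of size $\chi^{\aleph_0}=|T|$. We may therefore fix an antichain
$\lng X_t:t\in T\rng$.

\begin{lemma}\label{merge}
For every countable set $N$ of guesses there is $h_N:\mu\to\mu$ such that
$h_N[p]=\mu$ whenever some member of $N$ fits $p$.
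\end{lemma}

\begin{proof}
Since $N$ is countable, there are pairwise disjoint infinite sets
$a_{\bar c}\su\dom\bar c$, for $\bar c\in N$. The functions $h_{c_i}$, for
$\bar c\in N$ and $i\in a_{\bar c}$, have their domains in distinct intervals
$I_i$. Let $h_N$ extend all of them, and apply Lemma \ref{fit}.
\end{proof}

Fix the assignment $N\mapsto h_N$ in $V$, taking $h_\emptyset$ to be the
identity.

\begin{lemma}\label{lower}
Suppose that $p_0\supseteq p_1\supseteq\cdots$ are conditions, and that
$h:\mu\to\mu$ satisfies $h[p_n]=\mu$ for all $n$. Then for every $t\in T$ some
lower bound of $\lng p_n:n<\om\rng$ forces that $h$ reads $t$.
\end{lemma}

\begin{proof}
For $x\in X_t\cap I_n$ choose $y_x\in p_n$ with $h(y_x)=x$, and let
$Y=\{y_x:x\in X_t\}$. Then $h$ maps $Y$ bijectively onto $X_t$. If
$y_x\notin p_n$, then $x\in I_m$ for some $m<n$. Hence
$|Y\setminus p_n|\le\mu_n$, so $Y\le p_n$ for every $n$. Now use Fact
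\ref{read}.
\end{proof}

There are at most $\mu^{\aleph_0}$ guesses. By Theorem \ref{KS}, fix a name
$\dot e$ for a function from $\om_1$ onto the set of all guesses. Let $G\su P$
be generic and let $e$ be the value of $\dot e$. No countable sequences of
elements of $V$ are added. So for $\delta<\om_1$ the set $N_\delta=e[\delta]$
belongs to $V$ and is countable there. Define
\[
u_\delta=\begin{cases}
t&\text{if $h_{N_\delta}$ reads $t$},\\
\text{the empty sequence}&\text{if $h_{N_\delta}$ reads no index}.
\end{cases}
\]
Let $g_\delta\in T$ be the concatenation of
$\lng u_\varepsilon:\varepsilon<\delta\rng$. The $g_\delta$ form a chain, so
\[
K=\{s\in T:s\su g_\delta\text{ for some }\delta<\om_1\}
\]
is a filter on $T$. As $h_{N_0}$ is the identity, $X_t$ forces that $u_0=t$,
and hence that $t\in\dot K$. It remains to prove the following.

\begin{claim}
$\dot K$ is forced to be generic over $V$.
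\end{claim}

\begin{proof}
Let $D\su T$ be dense and let $p\in P$. We choose conditions
$p=p_0\supseteq p_1\supseteq\cdots$, countable ordinals
$0=\delta_0<\delta_1<\cdots$ and guesses $\bar c^{\,n}$. Given $p_n$ and
$\delta_n$, let $\bar c^{\,n}$ fit $p_n$. Since $\dot e$ is forced to be onto,
some extension of $p_n$ forces $\bar c^{\,n}\in\dot N_{\delta_{n+1}}$ for a
specific $\delta_{n+1}>\delta_n$. Extend it to a condition $p_{n+1}$ which
decides $\dot e\rest\delta_{n+1}$ and
$\lng\dot u_\varepsilon:\varepsilon<\delta_{n+1}\rng$. Replacing $p_{n+1}$ by
the equivalent condition $p_{n+1}\cap p_n$, we have $p_{n+1}\su p_n$.

Let $\delta=\sup_n\delta_n$. The decisions made along the sequence determine a
countable set $N$ of guesses and an $s\in T$ such that \emph{every} lower
bound of $\lng p_n:n<\om\rng$ forces
\[
\dot N_\delta=N\quad\text{and}\quad\dot g_\delta=s .
\]
Each $\bar c^{\,n}$ lies in $N$, so $h_N[p_n]=\mu$ for all $n$. Choose
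$t\in T$ with $s^\frown t\in D$. By Lemma \ref{lower}, some lower bound $Y$
forces that $h_N$ reads $t$. Then $Y\le p$, and $Y$ forces
$\dot g_{\delta+1}=s^\frown t\in D\cap\dot K$.
\end{proof}

Therefore $\comp T\lessdot\comp P$.
\end{proof}

\begin{corollary}
Suppose that $\ka=\om$ and that $\Pm$ has an antichain of size $\chi$. Then
$\comp S\lessdot\comp\Pm$ for every separative $\om_1$-closed poset $S$ of
size at most $\chi$.
\end{corollary}

\begin{proof}
As in the proof above, we may assume that $\chi=\chi^{\aleph_0}$ is infinite.
By Theorem \ref{charac},
$\comp S\lessdot\comp(S\times\col(\om_1,\chi))\cong\comp\col(\om_1,\chi)$.
\end{proof}

\subsection{Uncountable cofinality}

Assume from now on that $\ka>\om$. Let $Q\su P$ consist of the conditions
which are closed in $\mu$ and contain only limit ordinals. The increasing
enumeration of the limit ordinals shows that $Q$ is isomorphic to the poset of
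all closed conditions.

Fix a maximal family $\cE\su[\mu]^\ka$ whose members meet pairwise in fewer
than $\ka$ points, and let $\la=|\cE|$. By maximality, $\bigcup\cE$ omits
fewer than $\ka$ points of $\mu$. So $\la\ge\mu$.

One can choose $\cE$ so that $\la\ge\mu^+$. To see this, let
$f_\alpha\in\prod_iI_i$ for $\alpha<\mu$, and pick $f(i)\in I_i$ different
from $f_\alpha(i)$ for all $\alpha<\min I_i$. Then $f$ eventually differs from
every $f_\alpha$. By recursion we obtain $\mu^+$ pairwise eventually different
members of $\prod_iI_i$, and the family of their ranges extends to a maximal
family.

\begin{theorem}\label{closed}
$\comp(P_\ka\times\col(\om,\la))\cong\comp Q\lessdot\comp\Pm$. In particular,
$\comp\col(\om,\mu^+)\lessdot\comp\Pm$.
\end{theorem}

\begin{proof}
We begin with the embedding, which is obtained as in \cite{KS}.

\begin{lemma}\label{Q}
$\comp Q\lessdot\comp P$.
\end{lemma}

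\begin{proof}
The map $\acc:P\to Q$ preserves order, since
$\acc p\su\acc p'\cup\acc(p\setminus p')$ and $|\acc x|\le|x|$ for every
$x\su\mu$. Suppose that $q\in Q$ and $q\le\acc p$. For
$\alpha\in q\cap\acc p$ let $\beta_\alpha$ be the first element of $p$ above
$\alpha$. If $\alpha<\alpha'$ are in $q\cap\acc p$, then
$\alpha<\beta_\alpha<\alpha'$. So the $\beta_\alpha$ form a condition
$p'\su p$ with $\acc p'\su q$. It follows that the image under $\acc$ of a
generic filter on $P$ generates a generic filter on $Q$. Taking $p=\mu$, we
see that any $q\in Q$ can be forced into this filter.
\end{proof}

Let $U\su P_\ka$ be generic and put $W=V[U]$. Then $U$ is an ultrafilter on
$\mathcal P(\ka)^V$. Let $M\in W$ be the ultrapower of $H(\Omega)^V$ by $U$,
formed with functions from $V$, where $\Omega$ is a sufficiently large regular
cardinal. \L o\'s's theorem holds, and we write $j$ for the canonical
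embedding. Any $f\in V$ with domain in $U$ and values in $H(\Omega)$
represents an element $[f]$ of $M$. The model $M$ need not be well founded.

For $x\in M$ let $\|x\|$ be the cardinality of $x$ in the sense of $M$, and
let
\[
\ext x=\{y\in M:M\models y\in x\}.
\]
Relations and operations applied to elements of $M$ are those of $M$, whereas
$|\ext x|$ is computed in $W$. Call a cardinal $\nu$ of $M$ \emph{large} if
$j(\sigma)<\nu<j(\mu)$ for all $\sigma<\mu$. A cardinal valued function which
tends to $\mu$ on a set in $U$ represents a large cardinal. Put
\[
\mu^*=[\bar\mu],\qquad I^*=[i\mapsto I_i],\qquad\cC^*=[i\mapsto\cC_i].
\]
Thus $\mu^*$ is large and $\|\cC^*\|\le\mu^*$.

\begin{lemma}\label{ult}
The following hold in $W$.
\begin{enumerate}
\item If $[f]$ is large, then $f$ tends to $\mu$ on a set in $U$. Moreover,
for every sequence $\lng\beta_k:k<\ka\rng\in V$ of ordinals below $\mu$ there
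is a set in $U$ whose increasing enumeration $\lng i_k:k<\ka\rng$ satisfies
$f(i_k)>\beta_k$ for all $k$.
\item $\ext j(\ka)$ is countable.
\item There is a countable set $\cN$ of large regular cardinals of $M$ such
that for every large $\tau$ some $\nu\in\cN$ satisfies $\nu^{+3}\le\tau$.
\item $|\ext\nu|=|\la|$ for every large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $f:\ka\to\mu$. The sets on which $f$ either tends to
$\mu$ or is bounded below $\mu$ are dense in $P_\ka$. As $[f]$ is large, $U$
contains no set of the second kind, so it contains a set $a$ of the first
kind. By Fact \ref{thin}, the sets required in the second assertion are dense
below $a$.

(2) In $V$, take a maximal family $\mathcal F$ of functions from unbounded
subsets of $\ka$ into $\ka$, any two of which agree on fewer than $\ka$
points. The graphs of these functions form an antichain in
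$[\ka\times\ka]^\ka$. By Theorem \ref{Sh}(2) for the regular cardinal $\ka$,
the family $\mathcal F$ is countable in $W$. For $f:\ka\to\ka$ in $V$, the
sets on which $f$ agrees with a member of $\mathcal F$ are dense in $P_\ka$,
by maximality. So every element of $\ext j(\ka)$ is represented by a member of
$\mathcal F$.

(3) Let $\cN$ consist of the large cardinals of the form $j(\bar\mu)(x)$ with
$x\in\ext j(\ka)$. It is countable by (2). Given a large $\tau=[f]$, apply (1)
with $\beta_k=\mu_k^{+3}$ and let $\nu=[i_k\mapsto\mu_k]$.

(4) For $f:\ka\to\mu$ in $V$, there are densely many sets in $P_\ka$ on which
$f$ is constant or takes its values in a single member of $\cE$. This uses the
regularity of $\ka$ and the maximality of $\cE$. Hence
\[
\ext j(\mu)=j[\mu]\cup\bigcup_{A\in\cE}\ext j(A).
\]
Each $\ext j(A)$ is countable by (2), and $\mu\le\la$. So
$|\ext\nu|\le|\ext j(\mu)|\le|\la|$.

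For the other inequality let $\nu=[f]$ and $A\in\cE$. Apply (1) to an
injective enumeration $\lng\beta_k:k<\ka\rng\in V$ of $A$, and put
$x_A=[i_k\mapsto\beta_k]$. Then $x_A<\nu$ and $x_A\in j(A)$. Since $x_A$ is
represented by an injective function, $x_A\notin j(A\cap B)$ for every other
$B\in\cE$. Therefore $A\mapsto x_A$ is an injection of $\cE$ into $\ext\nu$.
\end{proof}

In $W$, let $R$ be the set of all $r\in M$ such that $\|r\|$ is large and $M$
satisfies ``$r\su I^*$ is a set of limit ordinals which is closed in
$\mu^*$''. Order $R$ by inclusion.

\begin{lemma}\label{iteration}
$\comp Q\cong\comp(P_\ka*\dot R)$.
\end{lemma}

\begin{proof}
In $V$, let $Q_0$ be the set of sequences $\bar r=\lng r_i:i\in a\rng$ such
that $a\in[\ka]^\ka$, each $r_i\su I_i$ is a set of limit ordinals closed in
$\mu_i$, and $|r_i|$ tends to $\mu$. Let $\bar r'\le\bar r$ if
$\dom\bar r'\su\dom\bar r$ and $r'_i\su r_i$ for all $i\in\dom\bar r'$. By
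Fact \ref{thin}, $\bar r$ and $\bar r'$ are incompatible exactly when
\begin{equation}\label{incomp}
\sup\{|r_i\cap r'_i|:i\in\dom\bar r\cap\dom\bar r'\}<\mu .
\end{equation}
We embed $Q_0$ densely into both forcing notions.

First send $\bar r$ to the closure of $\bigcup_ir_i$ in $\mu$. This closure
belongs to $Q$. It adds at most $\ka$ points to the union, namely endpoints of
the intervals $I_i$. The map preserves order, and by (\ref{incomp}) it
preserves incompatibility. Its range is dense, since for $q\in Q$ the sequence
$\lng q\cap I_i:i\in a\rng$ lies in $Q_0$ for a suitable $a$.

Next send $\bar r$ to the pair consisting of $\dom\bar r$ and the natural name
for $[\bar r]$. This map preserves order too. Under (\ref{incomp}),
$\|[\bar r]\cap[\bar r']\|$ cannot be large, so incompatibility is preserved.
Finally, let $(a,\dot r)$ be given. Extend $a$ to force $\dot r=[f]$ for a
specific $f\in V$. By \L o\'s's theorem and Lemma \ref{ult}(1), some further
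extension $b$ satisfies $f\rest b\in Q_0$. The image of $f\rest b$ extends
$(a,\dot r)$.
\end{proof}

It remains to identify $R$ in $W$. For large $\tau$ and $\rho$, let
$\cov(\tau,\rho)$ be the least cardinality in $W$ of a set $F\su M$, $F\in W$,
such that $\|x\|\le\rho$ for all $x\in F$ and
$\ext\tau\su\bigcup_{x\in F}\ext x$. Using injections which belong to $M$, we
can cover $\ext y$ by $\cov(\tau,\rho)$ such sets whenever $\|y\|\le\tau$.
Consequently $\cov(\tau,\rho)$ is nondecreasing in $\tau$, and
\begin{equation}\label{mult}
\cov(\tau,\rho)\le\cov(\tau,\nu)\cdot\cov(\nu,\rho).
\end{equation}
If $\rho<\tau$, then $\cov(\tau,\rho)$ is infinite, because finite unions can
be formed in $M$.

\begin{lemma}\label{shift}
For every large $\nu$ there is a large $\rho<\nu$ with
$\cov(\mu^*,\rho)\le\cov(\nu,\rho)$.
\end{lemma}

\begin{proof}
If $\nu\ge\mu^*$, any large $\rho<\nu$ will do, and there is one by Lemma
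\ref{ult}(3). So suppose that $\nu=[f]<\mu^*$, and let $\vartheta$ be the
ordinal $\cov(\mu^*,\nu)$. Choose $a\in U$ such that $f$ tends to $\mu$ on
$a$, each $f(i)$ with $i\in a$ is a cardinal below $\mu_i$, and
\begin{equation}\label{forced}
a\Vdash_{P_\ka}\cov([\bar\mu],[f])=\check\vartheta .
\end{equation}
Let $\lng a_k:k<\ka\rng$ enumerate $a$ increasingly. Apply Lemma \ref{ult}(1)
with $\beta_k=\mu_{a_k}$. This gives $b\in U$ such that the increasing
bijection $\pi:b\to a$ satisfies
\[
\mu_{\pi(i)}<f(i)\qquad\text{for all }i\in b .
\]
Put $\rho=[f\circ\pi]$ and $\tau=[\bar\mu\circ\pi]$. Both are large, and
$\rho<\tau<\nu$.

The map $\pi$ lies in $V$, and it induces an isomorphism between the parts of
$P_\ka$ below $b$ and below $a$. Hence
\[
U'=\{x\in P_\ka:\pi^{-1}[x]\in U\}
\]
is generic over $V$, contains $a$, and satisfies $V[U']=W$. By (\ref{forced}),
the number $\cov([\bar\mu]_{U'},[f]_{U'})$, computed in $W$ for the ultrapower
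by $U'$, is $\vartheta$. The map $[g]_{U'}\mapsto[g\circ\pi]_U$ belongs to $W$
and is an isomorphism of that ultrapower onto $M$. So
$\cov(\tau,\rho)=\vartheta$, and
\[
\cov(\mu^*,\nu)=\cov(\tau,\rho)\le\cov(\nu,\rho).
\]
The last number is infinite, and the lemma follows from (\ref{mult}).
\end{proof}

For $\nu\in\cN$, let $R_\nu$ be the set of those $c\in\ext\cC^*$ which have
order type $\nu+1$ in $M$. Then $R_\nu\su R$. By Lemma \ref{families},
\L o\'s's theorem and Lemma \ref{ult}(3), the set $\bigcup_{\nu\in\cN}R_\nu$
is dense in $R$. Its size is at most $|\ext\mu^*|=|\la|$.

\begin{lemma}\label{refine}
For each $\nu\in\cN$ there is in $W$ a family
$\lng d_\nu(c,\alpha):c\in R_\nu,\ \alpha<\la\rng$ of pairwise disjoint members
of $R$ with $d_\nu(c,\alpha)\su c$.
\end{lemma}

\begin{proof}
Take $\rho$ as in Lemma \ref{shift} and let $\vartheta=\cov(\mu^*,\rho)$. The
set $R_\nu$ has the form $\ext y$ with $\|y\|\le\mu^*$. So we may write
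\[
R_\nu=\bigcup_{\xi<\vartheta}\ext S_\xi,\qquad
\text{where }S_\xi\in M\text{ and }\|S_\xi\|\le\rho .
\]

Fix $\xi$ and argue in $M$. There is a function $D_\xi$ on
$S_\xi\times\nu\times\rho$, with pairwise disjoint values, such that
$D_\xi(c,\eta,x)$ is a closed subset of $c$ of size $\rho$. Indeed, as
$\rho<\nu$, every $c\in S_\xi$ contains $\nu$ disjoint closed segments of
order type $\rho+1$. List the triples $(c,\eta,x)$ in order type at most
$\nu$. At each stage fewer than $\nu$ points have been used, so an untouched
segment of $c$ is available. For $\eta<\nu$ put
\[
s_\xi(\eta)=\bigcup\{D_\xi(c,\eta,x):c\in S_\xi,\ x<\rho\}.
\]
For a fixed $\xi$ these sets are pairwise disjoint, and each has size at most
$\rho$.

Now argue in $W$. By recursion on $\xi<\vartheta$ we choose
$\eta_\xi\in\ext\nu$ so that the sets $s_\xi(\eta_\xi)$ are pairwise disjoint.
At stage $\xi$ consider, for each $\zeta<\xi$, the element
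\[
B_\zeta=\{\eta<\nu:s_\xi(\eta)\cap s_\zeta(\eta_\zeta)\ne\emptyset\}
\]
of $M$. Each point of $s_\zeta(\eta_\zeta)$ lies in at most one $s_\xi(\eta)$,
so $\|B_\zeta\|\le\rho$. Since $|\xi|<\vartheta\le\cov(\nu,\rho)$, the sets
$\ext B_\zeta$, $\zeta<\xi$, do not cover $\ext\nu$. Let $\eta_\xi$ be a point
which they omit.

By Lemma \ref{ult}(4) there are distinct $x_\alpha\in\ext\rho$ for
$\alpha<\la$. Given $c\in R_\nu$, take the least $\xi$ with $c\in\ext S_\xi$,
and let $d_\nu(c,\alpha)=D_\xi(c,\eta_\xi,x_\alpha)$. These sets belong to $R$
because $\rho$ is large. Two of them with the same $\xi$ are disjoint by the
choice of $D_\xi$, and two with different $\xi$ are disjoint by the choice of
the $\eta_\xi$.
\end{proof}

Disjoint members of $R$ are incompatible, so $R$ is atomless. Let $H\su R$ be
generic over $W$. For each $\nu\in\cN$ there is at most one pair $(c,\alpha)$
with $d_\nu(c,\alpha)\in H$. If there is one, put $\varphi(\nu)=\alpha$. For
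each $\alpha<\la$ the set
\[
\{d_\nu(c,\alpha):\nu\in\cN,\ c\in R_\nu\}
\]
is dense in $R$. So $\varphi$ maps a subset of the countable set $\cN$ onto
$\la$.

Theorem \ref{charac}, applied in $W$ to the cardinal $|\la|$, now gives
$\comp R\cong\comp\col(\om,\la)$. The poset $\col(\om,\la)$ is the same in $V$
and in $W$, and $U$ was an arbitrary generic filter. Hence
\[
\comp(P_\ka*\dot R)\cong\comp(P_\ka\times\col(\om,\la)).
\]
Together with Lemmas \ref{Q} and \ref{iteration}, this proves the first
assertion of the theorem. For the second, choose $\cE$ with $\la\ge\mu^+$ and
note that $\comp\col(\om,\mu^+)\lessdot\comp\col(\om,\la)$.
\end{proof}

\begin{theorem}\label{collapse}
Suppose $\ka>\om$. If $\Pm$ has an antichain of size $\chi$, then it forces
that $\chi$ is countable.
\end{theorem}

\begin{proof}
Fix an antichain $\lng X_t:t<\chi\rng$ and a generic $G\su P$. The filter
\[
U=\{a\in P_\ka:I_a\in G\}
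\]
is generic for $P_\ka$. Indeed, given $p\in P$, choose $a$ on which
$|p\cap I_i|$ tends to $\mu$. Any dense open subset of $P_\ka$ has a member
$b\su a$, and $p\cap I_b$ is a condition which forces $b\in\dot U$.

Form $M$ and $\cC^*$ from this $U$. By Lemma \ref{ult}(4),
$|\ext\cC^*|\le|\la|$ in $V[U]$. By Theorem \ref{closed}, $\la$ is countable
in $V[G]$. So $\ext\cC^*$ is countable in $V[G]$.

For a guess $\bar c$ let $h_{\bar c}=\bigcup_{i\in\dom\bar c}h_{c_i}$. If
$\dom\bar c\in U$, then $[\bar c]\in\ext\cC^*$. If $[\bar c]=[\bar c']$, then
$h_{\bar c}$ and $h_{\bar c'}$ have the same restriction to some $I_b\in G$,
so they read the same index, if any. It follows that the set
\[
Z=\{t<\chi:h_{\bar c}\text{ reads }t\text{ for some guess }\bar c
\text{ with }\dom\bar c\in U\}
\]
is countable in $V[G]$.

We show that $Z=\chi$ by density. Let $t<\chi$ and $p\in P$, and let $\bar c$
fit $p$. By Lemma \ref{fit}, $h_{\bar c}$ maps some
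$Y\su p\cap\dom h_{\bar c}$ bijectively onto $X_t$. Since
$Y\su I_{\dom\bar c}$, the condition $Y$ forces $\dom\bar c\in\dot U$. By Fact
\ref{read} it forces $t\in\dot Z$.
\end{proof}

\begin{corollary}\label{all}
Let $\mu$ be any uncountable cardinal and let $\chi>\theta_\mu$ be a cardinal.
If $\Pm$ has an antichain of size $\chi$, then it collapses $\chi$ to
$\theta_\mu$. Otherwise it preserves $\chi$.
\end{corollary}

\begin{proof}
For the first assertion use Theorem \ref{main} or Theorem \ref{collapse} when
$\mu$ is singular, and Theorem \ref{Sh}(2) when $\mu$ is regular. For the
second, the least cardinal which is not the size of an antichain is regular,
by the Erd\H os--Tarski theorem. The chain condition then preserves every
cardinal from that one on.
\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem \ref{main} cannot be obtained by applying Theorem \ref{charac} to the
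whole of $\comp\Pm$. In the following model there are antichains beyond the
reach of Theorem \ref{KS}, and yet $\comp\Pm$ is not a collapse algebra.

\begin{claim}\label{example}
It is consistent that, for $\mu=\aleph_\om$, the algebra $\Pm$ has an
antichain of size greater than $\mu^{\aleph_0}$, while every antichain is
smaller than the density of $\Pm$.
\end{claim}

\begin{proof}
Begin with a model of CH in which there is an antichain of size greater than
$\mu^{\aleph_0}$. The $\om_1$-closed version of Baumgartner's forcing
\cite[6.1]{Baum}, applied to a model of GCH, gives one. Let $\chi=2^\mu$, and
force with the poset $A$ of countable partial functions from $\chi^+$ to $2$.
It is $\om_1$-closed and $\aleph_2$-c.c., so it preserves cardinals, the value
of $\mu^{\aleph_0}$, and the antichain.

Any $\chi$ members of $P_\mu$ in the extension are added by $\chi$
coordinates. A set of $\mu$ further coordinates adds a subset of $\mu$ which
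splits each of them into two parts of size $\mu$. So the density exceeds
$\chi$.

It now suffices to check that $A*\dot P_\mu$ is $\chi^+$-c.c. Consider a
condition $(r_0,\dot p)$, where $\dot p$ is a nice name. Given $r_n$, choose
$Z_n\su\mu$ of size $\aleph_{n+2}$ and conditions $s^n_\alpha\supseteq r_n$
forcing $\alpha\in\dot p$, for $\alpha\in Z_n$. As
$\aleph_{n+1}^{\aleph_0}=\aleph_{n+1}$, we may arrange that their domains form
a $\Delta$-system and that they have a common restriction $r_{n+1}$ to its
root. All these data involve at most $\mu$ coordinates.

Since $\chi^\mu=\chi$, among any $\chi^+$ conditions there are two which have
the same sets $Z_n$, and whose remaining data correspond under a bijection
$\psi$ of their sets of coordinates that fixes the common coordinates. Then
$r=\bigcup_n(r_n\cup\psi r_n)$ belongs to $A$. Each extension of $r$ is
compatible with $s^n_\alpha\cup\psi s^n_\alpha$ for all but countably many
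$\alpha\in Z_n$. Hence $r$ forces $|\dot p\cap\psi\dot p|\ge\aleph_{n+2}$ for
every $n$, and the two conditions are compatible.
\end{proof}

Theorem \ref{closed} also explains the assumption in Theorem \ref{Sh}(1). If
$2^\ka<\mu$, then the factor $P_\ka$ has size below $\la$, and by Theorem
\ref{charac} it is absorbed into $\col(\om,\la)$. So $\comp Q$ is a collapse
algebra, as Shelah proved. In general $P_\ka$ is kept as a separate factor,
and it accounts for the whole difference between $Q$ and a collapse.

Finally, one question is left open. For $\mu>\cf\mu=\ka>\om$, Theorem
\ref{closed} embeds $\comp\col(\om,\chi)$ whenever $[\mu]^\ka$ contains $\chi$
sets with pairwise intersections of size $<\ka$. For an arbitrary antichain of
size $\chi$ in $\Pm$ we have shown only that $\chi$ becomes countable. The
proof of Theorem \ref{main} takes lower bounds of $\om$-sequences, and these
need not exist when $\cf\mu>\om$. We do not know whether, in that case, an
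antichain of size $\chi$ always implies
$\comp\col(\om,\chi)\lessdot\comp\Pm$.

\end{document}
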